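\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\G}{\Gamma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\an}{\mathrm{an}}
\newcommand{\pt}[1]{\langle #1\rangle}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Lifting ramified divisors by a contraction]{Lifting Ramified Divisors on a Generic Chain of Loops\\ by a Contraction Mapping}
\author{Claude}
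\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C$ be a totally degenerate curve over an algebraically closed non-archimedean field, whose skeleton is a generic chain of loops. A theorem of He states that rational divisor classes on the skeleton lift to $C$ with any ramification they have at the rightmost vertex. We give a short proof, which constructs a section for each required order of vanishing by one application of the Banach fixed point theorem. It uses no intersection theory. The lifting theorem of Cartwright, Jensen and Payne over such fields is obtained as a special case and is not assumed.
\end{abstract}

\section{Introduction}

Generic chains of loops (Definition \ref{generic}) were introduced in \cite{CDPR} to give a tropical proof of the Brill--Noether theorem. Let $\G$ be such a chain, of genus $g$, and let $K$ be an algebraically closed non-archimedean field with nontrivial value group $G$. Suppose that $\G$ is the skeleton of a smooth projective curve $C$ over $K$ with totally split reduction, so that $C$ has a semistable model all of whose components are rational. The retraction $\tau\colon C^\an\to\G$ induces a map $\Trop$ on divisor classes. Cartwright, Jensen and Payne \cite{CJP} showed that each $G$-rational class on $\G$ is the image of a class of the same rank on $C$.

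Now let $P$ be the rightmost vertex of $\G$, and let $\cP\in C(K)$ satisfy $\tau(\cP)=P$. A \textbf{Schubert index} of type $(r,d)$ is a sequence $\alpha$ of integers $0\le\alpha_0\le\dots\le\alpha_r\le d-r$. The classes with ramification at least $\alpha$ form the loci
\begin{align*}
W^{r,\alpha}_d(\G,P)&=\{D\in\Pic^d(\G): r(D-(\alpha_i+i)P)\ge r-i\text{ for }0\le i\le r\},\\
W^{r,\alpha}_d(C,\cP)&=\{\cD\in\Pic^d(C): h^0(\cD-(\alpha_i+i)\cP)\ge r+1-i\text{ for }0\le i\le r\}.
\end{align*}
Pflueger \cite{Pf} described the first locus explicitly, and He \cite[Theorem 1.1]{He} proved the following.

\begin{thm}\label{main}
Let $\G$ be a generic chain of loops, with or without bridges, and let $C$ and $\cP$ be as above. For every Schubert index $\alpha$ of type $(r,d)$, each $G$-rational class in $W^{r,\alpha}_d(\G,P)$ is the tropicalization of a $K$-point of $W^{r,\alpha}_d(C,\cP)$.
\end{thm}

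The known proof has two stages. In \cite{CJP}, the locus $W^r_d(C)$ is cut by translates of the theta divisor. Rabinoff's theorem \cite{Ra} shows that tropicalization is injective on the resulting finite set, and the formula for the class of $W^r_d(C)$ then gives surjectivity by counting. Starting from there, He shows that $W^r_d(C)^\an$ is a polytopal domain near tropically general points. He then proves a lifting theorem for proper intersections in such domains, using \cite{OR}, and imposes the ramification conditions one at a time. The counting method has recently been carried over to Prym varieties \cite{Prym}. For vertex avoiding classes without ramification there are also proofs by smoothing limit linear series \cite{He2} and, for a suitable choice of $C$, by lifting maps to projective space \cite[Theorem 4.1]{JR}.

Our strategy is to produce the sections directly. A general class in the tropical locus has one distinguished representative for each row of a Young tableau, and these representatives have distinct multiplicities at $P$. If we can lift them to divisors on $C$ that remain linearly equivalent, then the corresponding sections have distinct orders at $\cP$, so they are independent and give the required ramification. Call a divisor on $\G$ \textbf{sparse} if it is a sum of $G$-rational points lying on distinct loops, none of them a vertex. The lifting statement we need holds for arbitrary edge lengths:

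\begin{thm}\label{equiv}
Let $C$ have totally split reduction and skeleton a chain of loops $\G$. Let $E_1,\dots,E_s$ be sparse divisors such that each loop is missed by at most one of them. Let $\cA_1,\dots,\cA_s$ be divisors on $C$ with
\[E_1+\tau(\cA_1)\sim\dots\sim E_s+\tau(\cA_s).\]
Then there are effective divisors $\cE_y$ on $C$ with $\tau(\cE_y)=E_y$ and $\cE_1+\cA_1\sim\dots\sim\cE_s+\cA_s$.
\end{thm}

The reason is that moving a point of $C$ over the $j$th loop multiplies the $j$th coordinate of the Jacobian by an arbitrary unit, up to an error that is a contraction in every coordinate. We prove this in Section 3 and deduce Theorem \ref{equiv} in Section 4. Theorem \ref{main} is proved in Section 5. Beyond basic facts on curves and affinoids, we quote only Pflueger's combinatorial classification and the uniformization of the Jacobian. Both are stated in Section 2, and both are also used in \cite{He}.

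Several ideas are borrowed. In the unramified case the distinguished representatives are those of \cite{JP} and \cite[\S2.2]{CJP}. The passage from a dense set of classes to all rational classes follows \cite{CJP}. Adjusting a divisor class by moving points inside fibers of $\tau$ is the method used in \cite{BR} and \cite[\S3]{Jell} to lift principal divisors. What we add is the simultaneous lifting in Theorem \ref{equiv}, and the observation that it suffices for Theorem \ref{main}.

\subsection*{Conventions.} As usual, a non-archimedean field is complete. We write $\val=-\log|\cdot|$ and $U=\{u\in K:|u|=1\}$. Since $K$ is algebraically closed, $G$ is dense in $\R$. We give $U^n$ the maximum metric, for which it is complete. Script letters denote points and divisors on $C$, and we often use the same letter for a divisor and its class.

\section{Preliminaries}

\subsection{Divisors on a chain of loops}
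The graph $\G$ consists of circles $\gamma_1,\dots,\gamma_g$, with two distinct vertices $v_j,w_j$ on $\gamma_j$, and of bridges of length $\ge0$ joining $w_j$ to $v_{j+1}$. We have $P=w_g$. Let $l_j$ be the length of the clockwise arc from $v_j$ to $w_j$, and $n_j$ the length of the other arc. For $\xi\in\R$, write $\pt{\xi}_j$ for the point reached from $w_j$ by travelling a distance $\xi l_j$ clockwise. Thus $w_j=\pt{0}_j$ and $v_j=\pt{-1}_j$. Let $m_j\ge 0$ generate the group $\{m\in\Z:\pt{m}_j=w_j\}$.

\begin{defn}\label{generic}
The chain $\G$ is \textbf{generic} if, for every $j$, either $m_j=0$ or $m_j>2g-2$.
\end{defn}

The \textbf{$G$-rational points} of $\G$ are those of $\tau(C(K))$, and a class is $G$-rational if it has a representative supported on them. The point $P$ and the points of valence at least three are $G$-rational. The position of $v_1$ plays no role in Theorem \ref{main}, and genericity excludes only finitely many positions, so we take $v_1$ to be $G$-rational too. Then $l_j,n_j\in G$, and $\pt{\xi}_j$ is $G$-rational exactly when $\xi l_j\in G$.

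The tropical Abel--Jacobi isomorphism \cite[\S6]{MZ} takes the form
\begin{equation}\label{coords}
\Pic^0(\G)=\prod_{j=1}^g\R/(l_j+n_j)\Z,
\end{equation}
where the $j$th coordinate of $[p-P]$ is the clockwise distance from $w_j$ to the point of $\gamma_j$ nearest to $p$. Comparing coordinates gives
\begin{equation}\label{move}
w_j\sim v_{j+1}\qquad\text{and}\qquad c\,v_j+\pt{\xi}_j\sim c\,w_j+\pt{\xi-c}_j\quad(c\in\Z,\ \xi\in\R).
\end{equation}

Let $\lambda=(\lambda_1\ge\dots\ge\lambda_s>0)$ be a partition, viewed as the set of boxes $(x,y)$ with $1\le y\le s$ and $1\le x\le\lambda_y$. Put $d_y=g-\lambda_y+y-1$, so that $d_1<\dots<d_s$, and define
\begin{align*}
W^\lambda(\G)&=\{D\in\Pic^0(\G): r(D+d_yP)\ge y-1\text{ for }1\le y\le s\},\\
W^\lambda(C)&=\{\cD\in\Pic^0(C): h^0(\cD+d_y\cP)\ge y\text{ for }1\le y\le s\}.
\end{align*}

\begin{defn}
A \textbf{displacement tableau} on $\lambda$ is a map $t\colon\lambda\to\{1,\dots,g\}$, strictly increasing along rows and columns, such that $t(x,y)=t(x',y')=j$ implies $x-y\equiv x'-y'\pmod{m_j}$. We write $\T(t)$ for the set of classes
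\begin{equation}\label{form}
D=\sum_{j=1}^g\pt{\xi_j}_j-gP,\qquad\text{where }\pt{\xi_j}_j=\pt{x-y}_j\text{ whenever }j=t(x,y).
\end{equation}
\end{defn}

\begin{prop}[{\cite[Theorem 1.4]{Pf}}]\label{pflueger}
The locus $W^\lambda(\G)$ is the union of the sets $\T(t)$, as $t$ ranges over the displacement tableaux on $\lambda$.
\end{prop}

If $\G$ is generic, every such $t$ is injective. Indeed, each box has $1\le x,y\le t(x,y)\le g$, so the values of $x-y$ on two boxes differ by at most $2g-2$. Two boxes with the same entry therefore lie on the same diagonal, and $t$ is strictly increasing along diagonals. Counting the boxes in the first row and column of a nonempty $\lambda$, we get
\begin{equation}\label{hook}
\lambda_1+s-1\le g.
\end{equation}

\subsection{The Jacobian and its tropicalization}
Because all components of the reduction are rational, the preimage under $\tau$ of an open arc in $\gamma_j\setminus\{v_j,w_j\}$ with $G$-rational endpoints is an open annulus, whose skeleton is that arc \cite[\S\S3--4]{BPR}.

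Let $J=\Pic^0(C)$. We use its uniformization in the following form \cite[Theorem 1.3 and \S4]{BR}. We have $J^\an=(\mathbb G_m^g)^\an/L$, where $\val$ maps the discrete subgroup $L$ isomorphically onto the lattice $\prod_j(l_j+n_j)\Z$. The coordinates $z_1,\dots,z_g$ of the torus correspond to the loops $\gamma_1,\dots,\gamma_g$. By \eqref{coords}, $\val$ descends to a continuous map
\[\Trop\colon J^\an\to\Pic^0(\G).\]
Its composite with the Abel--Jacobi map $C^\an\to J^\an$ based at a point $\cQ\in C(K)$ is $q\mapsto[\tau(q)-\tau(\cQ)]$. In particular $\Trop[\cD]=[\tau(\cD)]$ for every divisor $\cD$ of degree zero.

If an open box $B\subset\R^g$ maps injectively to $\Pic^0(\G)$, the quotient map identifies $\val^{-1}(B)$ with the preimage of its image under $\Trop$. It follows that the kernel of $\Trop$ on $J(K)$ is the group $U^g$. It also follows that the fiber of $\Trop$ over a $G$-rational class is a translate of the strictly affinoid torus $\{|z_1|=\dots=|z_g|=1\}$.

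\begin{lem}\label{closure}
Let $Z\subset J$ be Zariski closed. Every $G$-rational class in the closure of $\Trop(Z(K))$ belongs to $\Trop(Z(K))$.
\end{lem}

\begin{proof}
Let $D$ be such a class. Since $Z^\an$ is compact, $\Trop(Z^\an)$ is closed and so contains $D$. Thus $Z^\an\cap\Trop^{-1}(D)$ is a nonempty strictly affinoid space. It has a $K$-point by the affinoid Nullstellensatz \cite[\S6.1.2]{BGR}.
\end{proof}

\section{Local properties of the Abel--Jacobi map}

In this section and the next, $\G$ need not be generic. We call a function $U^n\to U$ \textbf{contracting} if it is Lipschitz with a constant smaller than $1$. For $a,b,a',b'\in U$ we have
\[|ab-a'b'|\le\max(|a-a'|,|b-b'|)\qquad\text{and}\qquad|1/a-1/a'|=|a-a'|.\]
Hence the contracting functions form a group under multiplication, which contains the constants.

\begin{lem}\label{local}
Let $p\in\gamma_j\setminus\{v_j,w_j\}$ be $G$-rational. There are points $q(u)\in C(K)$ over $p$, indexed by $u\in U$, and contracting functions $h_1,\dots,h_g\colon U\to U$, such that in $U^g\subset J(K)$ we have
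\[[q(u)-q(1)]=\big(h_1(u),\dots,h_{j-1}(u),\ u\,h_j(u),\ h_{j+1}(u),\dots,h_g(u)\big).\]
\end{lem}

\begin{proof}
Take $\eta>0$ in $G$ so small that the open arc $I$ of radius $\eta$ about $p$ contains no vertex, and that $B=(-\eta,\eta)^g$ maps injectively to $\Pic^0(\G)$. Choose a coordinate $u$ on the annulus $A=\tau^{-1}(I)$ such that $A=\{-\eta<\val u<\eta\}$ and $\val u$ is the clockwise displacement from $p$ after retraction. Let $q(u)$ be the point with coordinate $u$.

Let $f\colon A\to J^\an$ be the Abel--Jacobi map based at $q(1)$. By \eqref{coords}, the $j$th coordinate of $\Trop\circ f$ is $\val u$ and the others are zero. So we may regard $f$ as a map to $\val^{-1}(B)\subset(\mathbb G_m^g)^\an$. The analytic functions
\[h_j=(z_j\circ f)/u\qquad\text{and}\qquad h_k=z_k\circ f\quad(k\ne j)\]
then have absolute value $1$ everywhere on $A$.

Expand any one of them as $h_k=\sum_{n\in\Z}a_nu^n$. The Cauchy estimates give $|a_n|\rho^n\le1$ for $e^{-\eta}<\rho<e^{\eta}$, so $|a_n|\le e^{-\eta}$ for all $n\ne0$. For $u,u'\in U$ we have $|u^n-u'^n|\le|u-u'|$, and therefore $|h_k(u)-h_k(u')|\le e^{-\eta}|u-u'|$.
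\end{proof}

\section{Lifting linear equivalences}

\begin{proof}[Proof of Theorem \ref{equiv}]
Whenever $E_y$ has a point on $\gamma_j$, let $q_{yj}\colon U\to C(K)$ be the family of lifts of that point given by Lemma \ref{local}. For a matrix $u=(u_{yj})\in U^{s\times g}$ set
\[\cE_y(u)=\sum_{j:\ E_y\text{ meets }\gamma_j}q_{yj}(u_{yj}).\]
This is an effective lift of $E_y$. Let $\mathbf 1$ be the matrix of ones. By hypothesis the class
\[F_y(u)=[\cE_y(u)+\cA_y-\cE_1(\mathbf 1)-\cA_1]\]
tropicalizes to zero, so it lies in $U^g$. We must find $u$ with $F_1(u)=\dots=F_s(u)$.

The class $F_y(u)$ is the product in $U^g$ of the constant $F_y(\mathbf 1)$ and the classes $[q_{yj}(u_{yj})-q_{yj}(1)]$. By Lemma \ref{local}, its $k$th coordinate has the form
\[F_y(u)_k=\begin{cases}u_{yk}\,H_{yk}(u)&\text{if $E_y$ meets $\gamma_k$,}\\ H_{yk}(u)&\text{otherwise,}\end{cases}\]
where each $H_{yk}\colon U^{s\times g}\to U$ is contracting. For each $k$, choose an index $y(k)$ such that $E_y$ meets $\gamma_k$ for all $y\ne y(k)$. Define
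\[\Phi\colon U^{s\times g}\to U^{s\times g},\qquad\Phi(u)_{yk}=H_{y(k),k}(u)/H_{yk}(u).\]
Every entry of $\Phi$ is contracting, so $\Phi$ has a fixed point $u$ by Banach's theorem. At this point $u_{y(k),k}=1$. Hence in both cases above
\[F_y(u)_k=u_{yk}H_{yk}(u)=H_{y(k),k}(u),\]
which does not depend on $y$.
\end{proof}

\section{Lifting divisors with prescribed ramification}

From now on $\G$ is generic. Given $\alpha$, put $\lambda_y=g-d+r+\alpha_{r+1-y}$ for $1\le y\le r+1$, and let $\lambda$ be the partition formed by the positive terms. For $i=r+1-y$ we have $d-(\alpha_i+i)=g-\lambda_y+y-1$. If $\lambda_y\le0$, the $i$th ramification condition holds for every class by Riemann--Roch, both on $C$ and on $\G$. Subtracting $d\cP$ and $dP$ therefore identifies $W^{r,\alpha}_d(C,\cP)$ with $W^\lambda(C)$, and $W^{r,\alpha}_d(\G,P)$ with $W^\lambda(\G)$. So Theorem \ref{main} is equivalent to the following statement.

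\begin{thm}\label{partition}
Every $G$-rational class in $W^\lambda(\G)$ is the tropicalization of a $K$-point of $W^\lambda(C)$.
\end{thm}

We first construct the distinguished representatives.

\begin{lem}\label{rows}
Let $t$ be a displacement tableau on $\lambda=(\lambda_1,\dots,\lambda_s)$. For a dense set of classes $D\in\T(t)$ there are sparse divisors $E_1,\dots,E_s$ such that $E_y$ misses exactly the loops listed in row $y$ of $t$, and
\begin{equation}\label{rep}
D\sim E_y+(y-1)v_1-d_yP.
\end{equation}
\end{lem}

\begin{proof}
Write $D$ as in \eqref{form}, with $\xi_{t(x,y)}=x-y$. The other $\xi_j$ are free. For each $y$ set
\[c_{yj}=1-y+\#\{x:t(x,y)<j\}\qquad\text{and}\qquad E_y=\sum_{j\text{ not in row }y}\pt{\xi_j-c_{yj}}_j.\]
If $j=t(x,y)$, then $c_{yj}=x-y=\xi_j$ and $c_{y,j+1}=c_{yj}+1$. If $j$ is not in row $y$, then $c_{y,j+1}=c_{yj}$. So \eqref{move} gives
\[c_{yj}v_j+\pt{\xi_j}_j\sim\begin{cases}c_{y,j+1}w_j&\text{if $j$ is in row $y$,}\\ c_{y,j+1}w_j+\pt{\xi_j-c_{yj}}_j&\text{otherwise.}\end{cases}\]
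Summing over $j$ and using $w_j\sim v_{j+1}$, we obtain
\[(1-y)v_1+\sum_j\pt{\xi_j}_j\sim E_y+(1-y+\lambda_y)P,\]
which is \eqref{rep}.

It remains to check sparseness. For each $j$ that does not occur in $t$, we require that $\xi_jl_j\in G$ and that none of the points $\pt{\xi_j-c_{yj}}_j$ is a vertex. The second requirement excludes finitely many points of $\gamma_j$, so these conditions define a dense subset of $\T(t)$.

Suppose instead that $j=t(x',y')$ with $y'\ne y$, and let $a=\#\{x:t(x,y)<j\}$. The point of $E_y$ on $\gamma_j$ is the $G$-rational point $\pt{e}_j$, where
\[e=(x'-a-1)+(y-y').\]
If $y'<y$, every box $(x,y)$ with $x\ge x'$ has entry greater than $j$, so $a\le x'-1$ and $e\ge1$. If $y'>y$, then $t(x',y)<j$, so $a\ge x'$ and $e\le-2$. In either case $e$ and $e+1$ are nonzero. Since $1\le x'\le\lambda_1$ and $0\le a\le\lambda_1$, both have absolute value at most $\lambda_1+s-1$, which is at most $g$ by \eqref{hook}. As $\lambda$ has at least two rows, $g\ge2$, and so $g\le2g-2$. By genericity neither $e$ nor $e+1$ is a multiple of $m_j$. Hence $\pt{e}_j$ is neither $w_j$ nor $v_j$.
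\end{proof}

\begin{proof}[Proof of Theorem \ref{partition}]
If $\lambda$ is empty, lift a $G$-rational representative point by point. Otherwise, note that $W^\lambda(C)$ is Zariski closed by semicontinuity of $h^0$. By Proposition \ref{pflueger} and Lemma \ref{closure}, it is enough to lift a dense subset of each $\T(t)$. So let $D$ and $E_1,\dots,E_s$ be as in Lemma \ref{rows}.

Choose $\cQ\in C(K)$ over $v_1$, and put $\cA_y=(y-1)\cQ-d_y\cP$. By \eqref{rep}, each $E_y+\tau(\cA_y)$ is equivalent to $D$. Since $t$ is injective, each loop is missed by at most one $E_y$. Theorem \ref{equiv} provides effective lifts $\cE_y$ of the $E_y$, a divisor $\cD$ with $\Trop[\cD]=D$, and rational functions $f_1,\dots,f_s$ on $C$ such that
\[\cD+\dv(f_y)=\cE_y+(y-1)\cQ-d_y\cP.\]
No point of $\cE_y+(y-1)\cQ$ retracts to $P$, so the coefficient of $\cP$ on the right is exactly $-d_y$. Since $d_1<\dots<d_s$, the functions $f_y$ have distinct orders at $\cP$, and are therefore linearly independent. Moreover $f_1,\dots,f_y$ all lie in $H^0(C,\mathcal O_C(\cD+d_y\cP))$. Thus $h^0(\cD+d_y\cP)\ge y$ for every $y$, that is, $[\cD]\in W^\lambda(C)$.
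\end{proof}

\begin{ex}
Take $g=4$ and $\lambda=(2,2)$, and let $t$ have rows $(1,2)$ and $(3,4)$. Then $\T(t)$ is a single class $D$, and Lemma \ref{rows} reads
\[D+3P\ \sim\ \pt{-3}_3+\pt{-2}_4+P\ \sim\ \pt{1}_1+\pt{2}_2+v_1.\]
Each loop carries one movable point, and that point is used to correct the corresponding coordinate of $J$. The fixed point gives a relation $q_3+q_4+\cP\sim q_1+q_2+\cQ$ on $C$, with $q_j$ over $\gamma_j$. These two divisors span a pencil of degree three lifting $D+3P$.
\end{ex}

\begin{thebibliography}{CDPR}

\bibitem[A+]{Prym} P.~Aung, E.~Burkholder, J.~Dalton, D.~Jensen, J.~Letamendi, B.~Nguyen, A.~Radicker and D.~Rivera Laboy, \emph{Lifting Prym divisors on a bielliptic loop of loops}, arXiv:2610.18324.

\bibitem[BGR]{BGR} S.~Bosch, U.~G\"untzer and R.~Remmert, \emph{Non-Archimedean analysis}, Grundlehren Math. Wiss. 261, Springer, 1984.

\bibitem[BPR]{BPR} M.~Baker, S.~Payne and J.~Rabinoff, \emph{On the structure of non-Archimedean analytic curves}, in Tropical and non-Archimedean geometry, Contemp. Math. 605, 2013.

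\bibitem[BR]{BR} M.~Baker and J.~Rabinoff, \emph{The skeleton of the Jacobian, the Jacobian of the skeleton, and lifting meromorphic functions from tropical to algebraic curves}, Int. Math. Res. Not. (2015); arXiv:1308.3864.

\bibitem[CDPR]{CDPR} F.~Cools, J.~Draisma, S.~Payne and E.~Robeva, \emph{A tropical proof of the Brill--Noether theorem}, Adv. Math. 230 (2012), 759--776.

\bibitem[CJP]{CJP} D.~Cartwright, D.~Jensen and S.~Payne, \emph{Lifting divisors on a generic chain of loops}, Canad. Math. Bull. 58 (2015), 250--262.

\bibitem[He1]{He} X.~He, \emph{Lifting divisors with imposed ramifications on a generic chain of loops}, arXiv:1710.02288.

\bibitem[He2]{He2} X.~He, \emph{Smoothing of limit linear series on curves and metrized complexes of pseudocompact type}, arXiv:1707.04624.

\bibitem[Je]{Jell} P.~Jell, \emph{Constructing smooth and fully faithful tropicalizations for Mumford curves}, Selecta Math. 26 (2020), article 60.

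\bibitem[JP]{JP} D.~Jensen and S.~Payne, \emph{Tropical independence I: Shapes of divisors and a proof of the Gieseker--Petri theorem}, Algebra Number Theory 8 (2014); arXiv:1401.2584.

\bibitem[JR]{JR} D.~Jensen and D.~Ranganathan, \emph{Brill--Noether theory for curves of a fixed gonality}, Forum Math. Pi 9 (2021); arXiv:1701.06579.

\bibitem[MZ]{MZ} G.~Mikhalkin and I.~Zharkov, \emph{Tropical curves, their Jacobians and theta functions}, in Curves and abelian varieties, Contemp. Math. 465, 2008.

\bibitem[OR]{OR} B.~Osserman and J.~Rabinoff, \emph{Lifting nonproper tropical intersections}, in Tropical and non-Archimedean geometry, Contemp. Math. 605, 2013.

\bibitem[Pf]{Pf} N.~Pflueger, \emph{Special divisors on marked chains of cycles}, J. Combin. Theory Ser. A 150 (2017); arXiv:1603.07364.

\bibitem[Ra]{Ra} J.~Rabinoff, \emph{Tropical analytic geometry, Newton polygons, and tropical intersections}, Adv. Math. 229 (2012).

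\end{thebibliography}

\end{document}
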